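\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\tH}{\tilde{H}}

\begin{document}
\title[Pseudo-Wronskian equivalences by a dimension count]{Pseudo-Wronskian equivalences for Hermite polynomials by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of G\'omez-Ullate, Grandati and Milson that the Hermite pseudo-Wronskians of a Maya diagram and of its translates agree up to an explicit constant. The original proof moves the origin one box at a time, with one rule for filled boxes and another for empty ones. We treat the whole translation at once. Two monic differential operators are seen to have the same kernel, and comparing one coefficient shows that the determinants are proportional. The constant is then read off from the leading terms.
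\end{abstract}

\maketitle

\section{Introduction}

This note concerns a family of identities that equate determinants of Hermite polynomials of unequal orders. A small member of the family is
\begin{equation}\label{eq:example}
  \begin{vmatrix}
    H_1 & H_1' & H_1''\\
    H_2 & H_2' & H_2''\\
    H_4 & H_4' & H_4''
  \end{vmatrix}
  =-48
  \begin{vmatrix}
    \tH_2 & \tH_3\\
    H_1 & H_1'
  \end{vmatrix}
  =192\,(4x^4+4x^2-1),
\end{equation}
where $H_n$ is the Hermite polynomial of degree $n$ and $\tH_n(x)={\rm i}^{-n}H_n({\rm i}x)$. G\'omez-Ullate, Grandati and Milson \cite{GGM} attached such a determinant $H_M$, called a \emph{pseudo-Wronskian}, to every Maya diagram $M$. Their main theorem says that $H_M$ and $H_{M-k}$ are proportional, and gives the constant.

Our argument can be seen in \eqref{eq:example}. Write $D=d/dx$ and let $U$ be the span of
\[ 1,\quad \int_0^x e^{u^2}du,\quad H_1,\quad H_2,\quad H_4. \]
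The Hermite operator $D^2-2xD$ maps $U$ onto the span of $H_1,H_2,H_4$, while $D^3$ maps $U$ onto the span of $e^{x^2}\tH_2$ and $H_1$. The monic operator with kernel $U$ therefore factors in two ways. By Abel's formula, the two factorizations show that the determinants in \eqref{eq:example} have the same logarithmic derivative.

The identities that relate a partition to its conjugate have been obtained by several authors \cite{FHV,OS,GGM-KA,CD}. The proof of the general theorem in \cite{GGM}, which is the simplest earlier one known to us, passes through every diagram between $M$ and $M-k$. A unit step is made with the lowering operator or with the raising operator, depending on the box that is crossed. Each case needs its own chain of Wronskian manipulations, and the resulting signs and factors are accumulated along the way. The Laguerre and Jacobi analogues in \cite{GGM-LJ} are also organized around unit steps.

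The proof below has no induction, no intermediate diagrams and no raising operator. Proportionality comes from a dimension count, in which no determinant is transformed and no constant is tracked. The constant is found afterwards from the leading term of a single pseudo-Wronskian. This also explains the factors $\epsilon_i,\gamma_i$ in the theorem: the leading coefficient is a product of such factors, one for each row. The original proof is itself short, so the gain lies more in the structure of the argument than in its length.

The ingredients have precedents in the theory of Darboux transformations. An intertwiner that annihilates both solutions at some energy has a polynomial in the Hamiltonian as a factor; this is the simplest case of the ``strip-off'' theorem of Andrianov and Sokolov, reviewed in \cite[Section 4]{AC}. Cari\~nena, Inzunza and Plyushchay \cite[Section 3]{CIP} insert such a pair of solutions into a Wronskian in order to make a unit step, and obtain the equivalences by iteration, up to unspecified constants. The insertion of several pairs is recorded in \cite[Section 2.1]{IP2}. We do not claim the operator identity \eqref{eq:operator} as new. Relatives of it occur in work on ladder operators \cite{CP,IP1}, and it is a case of the composition law in \cite[Section 4]{GGMM}, where the theorem of \cite{GGM} is taken as an input. Our point is that the identity can be checked directly for all $M$ and $k$, and that the theorem follows from it. Finally, the normalization in \eqref{eq:normalized} is, up to the sign $(-1)^N$, the one used in \cite{GGMM}, and a Laguerre counterpart of Lemma \ref{lem:leading} is due to Bonneux and Kuijlaars \cite[Section 3]{BK}. None of these results is assumed below.

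Section \ref{sec:def} fixes the notation and recalls some textbook facts about Wronskians. Section \ref{sec:pW} contains the theorem and its proof.

\section{Definitions and preliminaries}\label{sec:def}

\begin{definition}
  A \emph{Maya diagram} is a set $M\subset\Z$ whose \emph{index set}
  \[ K_M=\{m<0 \colon m\notin M\}\cup\{m\geq 0\colon m\in M\} \]
  is finite. We list the elements of $K_M$ as
  \[ -s_1-1<\dots<-s_p-1<0\leq t_q<\dots<t_1. \]
  The translates $M-k=\{m-k\colon m\in M\}$ are said to be \emph{equivalent} to $M$.
\end{definition}

Let $N$ be the number of pairs $m<n$ with $m\notin M$ and $n\in M$. This is the size of the partition associated with $M$, and it is the same for all translates. Separating the pairs with $n<0$, those with $m\geq0$, and the rest, we have
\begin{equation}\label{eq:N}
  N=N_-+N_++pq,\qquad
  N_-=\sum_a s_a-\binom p2,\qquad N_+=\sum_b t_b-\binom q2 .
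\end{equation}

We write $\Wr[y_1,\dots,y_n]=\det(D^{j-1}y_i)$, the empty Wronskian being $1$. If $y_1,\dots,y_n$ are linearly independent entire functions, their Wronskian $W$ is not identically zero, and they are annihilated by the monic operator $y\mapsto \Wr[y_1,\dots,y_n,y]/W$. Expansion along the last row shows that this operator has the form
\begin{equation}\label{eq:abel}
  D^n-\frac{W'}{W}\,D^{n-1}+\cdots,
\end{equation}
which is Abel's formula. The coefficient of $D^{n-1}$ in a monic operator of order $n$ will be called its \emph{second coefficient} (zero if $n=0$). Second coefficients add under composition.

To evaluate the constant we shall use the rule $\Wr[gy_1,\dots,gy_n]=g^n\Wr[y_1,\dots,y_n]$ and two forms of the Vandermonde determinant. The first is
\begin{equation}\label{eq:V1}
  \Wr[y_1,\dots,y_n]=\prod_{i<j}(D_j-D_i)\;y_1\cdots y_n,
\end{equation}
where $D_i$ differentiates only the factor $y_i$. The second says that for polynomials $P_i$ with leading terms $(2x)^{d_i}$,
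\begin{equation}\label{eq:V2}
  \Wr[P_1,\dots,P_n]=\prod_{i<j}(2d_j-2d_i)\;(2x)^{d_1+\dots+d_n-\binom n2}+\text{lower powers of }x.
\end{equation}
It holds because $D^j(2x)^d$ is $(2x)^{d-j}$ times a monic polynomial of degree $j$ in $2d$.

\section{Hermite pseudo-Wronskians}\label{sec:pW}

For $n\geq0$ the polynomials
\[ H_n=(-1)^ne^{x^2}D^ne^{-x^2},\qquad \tH_n={\rm i}^{-n}H_n({\rm i}x)=e^{-x^2}D^ne^{x^2} \]
both have leading term $(2x)^n$. We combine them into one sequence,
\[ f_n=H_n,\qquad f_{-n-1}=e^{x^2}\tH_n=D^ne^{x^2},\qquad n\geq 0. \]
Since $H_n'=2nH_{n-1}$, we have
\begin{equation}\label{eq:Df}
  D^kf_n\in\Cset f_{n-k},\qquad n\in\Z,\ k\geq0.
\end{equation}

Let $T=D^2-2xD$, and for $n\in\Z$ let $S_n$ be the two-dimensional space of solutions of Hermite's equation $(T+2n)y=0$. Differentiating the equation gives $DS_n\subset S_{n-1}$. For $n=0$ the equation reads $y''=2xy'$, so $DS_0=\Cset e^{x^2}=\Cset f_{-1}$. Therefore
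\begin{equation}\label{eq:DS}
  D^kS_n\subset \Cset f_{n-k},\qquad 0\leq n<k.
\end{equation}
The same two remarks extend the classical fact $f_n\in S_n$ from $n\geq0$ to all $n\in\Z$. In particular the $f_n$ are eigenfunctions of $T$ with distinct eigenvalues, so they are linearly independent.

\begin{definition}[\cite{GGM}]
  The \emph{Hermite pseudo-Wronskian} of a Maya diagram $M$ is
  \begin{equation}\label{eq:HM}
    H_M=e^{-px^2}\Wr[f_n\colon n\in K_M]
    =e^{-px^2}\Wr[e^{x^2}\tH_{s_1},\dots,e^{x^2}\tH_{s_p},H_{t_q},\dots,H_{t_1}].
  \end{equation}
\end{definition}
\noindent
This is a nonzero polynomial, namely the determinant of order $p+q$ with rows $(\tH_{s_a},\tH_{s_a+1},\dots)$ and $(H_{t_b},H'_{t_b},\dots)$.

\begin{thm}[{\cite[Theorem 3.1]{GGM}}]\label{thm:main}
  For a Maya diagram $M$ and an integer $k>0$, put
  \begin{align*}
    E_k&=\{m\in M\colon 0\leq m<k\}, &
    G_k&=\{m\notin M\colon 0\leq m<k\},\\
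    \epsilon_i&=(-1)^{\#\{m\notin M\colon m<i\}}\prod_{\substack{m\in M\\ m>i}}(2m-2i), &
    \gamma_i&=(-1)^{\#\{m\in M\colon m>i\}}\prod_{\substack{m\notin M\\ m<i}}(2m-2i).
  \end{align*}
  Then\footnote{In the arXiv text of \cite{GGM} the two determinants are interchanged in the displayed statement. This is a misprint: the lemmas proved there give \eqref{eq:main}. For instance, $K_M=\{0,1\}$ and $k=1$ give $H_M=2$, $H_{M-1}=1$, $E_1=\{0\}$, $G_1=\emptyset$ and $\epsilon_0=2$.}
  \begin{equation}\label{eq:main}
    \Big(\prod_{i\in G_k}\gamma_i\Big)H_M=\Big(\prod_{i\in E_k}\epsilon_i\Big)H_{M-k}.
  \end{equation}
\end{thm}

\begin{proof}
  Consider the nonzero integer
  \[ c_M=\prod_{i\in M,\ i\geq0}\epsilon_i\ \prod_{i\notin M,\ i<0}\gamma_i . \]
  Lemma \ref{lem:operator} below shows that $H_M$ and $H_{M-k}$ are proportional, and Lemma \ref{lem:leading} shows that their leading terms are $c_M(-2x)^N$ and $c_{M-k}(-2x)^N$. Hence
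  \begin{equation}\label{eq:normalized}
    H_M/c_M=H_{M-k}/c_{M-k}.
  \end{equation}
  The numbers $\epsilon_i,\gamma_i$ do not change when $M$ and $i$ are translated together, so
  \[ c_{M-k}=\prod_{i\in M,\ i\geq k}\epsilon_i\ \prod_{i\notin M,\ i<k}\gamma_i
     =c_M\prod_{i\in G_k}\gamma_i\Big/\prod_{i\in E_k}\epsilon_i . \qedhere \]
\end{proof}

\begin{lem}\label{lem:operator}
  Let $A_M$ be the monic operator of order $|K_M|$ that annihilates $f_n$ for $n\in K_M$. Then
  \begin{equation}\label{eq:operator}
    A_{M-k}\circ D^k=A_M\circ\prod_{n\in G_k}(T+2n),
  \end{equation}
  and $H_{M-k}/H_M$ is constant.
\end{lem}

\begin{proof}
  By the definition of the index set,
  \begin{equation}\label{eq:K}
    K_{M-k}+k=(K_M\setminus E_k)\cup G_k .
  \end{equation}
  Since $k=|E_k|+|G_k|$, both sides of \eqref{eq:operator} are monic of order $|K_M|+2|G_k|$. This number is also the dimension of
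  \[ U=\bigoplus_{n\in K_M}\Cset f_n\ \oplus\ \bigoplus_{n\in G_k}S_n, \]
  where the sum is direct because the summands belong to distinct eigenvalues of $T$.

  The right side annihilates $U$, because the product kills each summand $S_n$ and multiplies each $f_n$ by a scalar. So does the left side. Indeed, $D^k$ kills $f_n$ for $n\in E_k$, a polynomial of degree less than $k$. By \eqref{eq:Df} and \eqref{eq:DS} it sends every other summand, with index $n$ say, into $\Cset f_{n-k}$, and $n-k\in K_{M-k}$ by \eqref{eq:K}. The difference of the two sides thus annihilates $U$ and has order less than $\dim U$, so it is zero.

  The set $K_{M-k}$ has $p+|G_k|$ negative elements. By \eqref{eq:abel} and \eqref{eq:HM}, equating the second coefficients in \eqref{eq:operator} gives
  \[ -\frac{H_{M-k}'}{H_{M-k}}-2(p+|G_k|)x=-\frac{H_M'}{H_M}-2px-2|G_k|x . \]
  Thus $H_{M-k}$ and $H_M$ have the same logarithmic derivative.
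\end{proof}

\begin{lem}\label{lem:leading}
  For every Maya diagram $M$, the leading term of $H_M$ is $c_M(-2x)^N$.
\end{lem}

\begin{proof}
  Apply \eqref{eq:V1} to the Wronskian in \eqref{eq:HM} and multiply out the $pq$ factors $D_j-D_i$ with $i\leq p<j$. The remaining factors form two smaller Wronskians, so $H_M$ is a sum of terms
  \[ \pm\Wr[\tH_{s_1+\alpha_1},\dots,\tH_{s_p+\alpha_p}]\,
     \Wr[D^{\beta_q}H_{t_q},\dots,D^{\beta_1}H_{t_1}],\qquad
     \sum_a\alpha_a+\sum_b\beta_b=pq. \]
  By \eqref{eq:V2} and \eqref{eq:N}, such a term has degree at most $N-2\sum_b\beta_b$. Only one term has all $\beta_b=0$. It has sign $(-1)^{pq}$ and all $\alpha_a=q$, so by \eqref{eq:V2} the leading term of $H_M$ is
  \[ (-1)^{pq}\prod_{a<b}(2s_b-2s_a)\prod_{a<b}(2t_a-2t_b)\;(2x)^N. \]
  This equals $c_M(-2x)^N$ by \eqref{eq:N}, since the definitions of $\gamma_i$ and $\epsilon_i$ give
  \[ \prod_{i\notin M,\ i<0}\gamma_i=(-1)^{N_-+pq}\prod_{a<b}(2s_b-2s_a),\qquad
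     \prod_{i\in M,\ i\geq0}\epsilon_i=(-1)^{N_++pq}\prod_{a<b}(2t_a-2t_b). \qedhere \]
\end{proof}

The identity for conjugate partitions (see \cite{FHV,GGM}) is the case in which $K_M$ lies between the two origins.

\begin{cor}
  Suppose that the integers $m_1,\dots,m_\ell$ and $k-1-n_1,\dots,k-1-n_r$ together list $0,1,\dots,k-1$ without repetition. Then
  \[ \frac{\Wr[H_{m_1},\dots,H_{m_\ell}]}{\prod_{i<j}(2m_j-2m_i)}
    =\frac{\Wr[\tH_{n_1},\dots,\tH_{n_r}]}{\prod_{i<j}(2n_j-2n_i)} . \]
\end{cor}

\begin{proof}
  Take $K_M=\{m_1,\dots,m_\ell\}$. The numerators are $\pm H_M$ and $\pm H_{M-k}$, so the two sides are proportional. Both are monic in $2x$ by \eqref{eq:V2}.
\end{proof}

\begin{example}
  Let $K_M=\{1,2,4\}$ and $k=3$. Then $E_3=\{1,2\}$, $G_3=\{0\}$ and $K_{M-3}=\{-3,1\}$. The space $U$ is the one described in the Introduction, and \eqref{eq:operator} reads $A_{M-3}\circ D^3=A_M\circ T$. Here $\gamma_0=-1$, $\epsilon_1=-12$ and $\epsilon_2=-4$, so Theorem \ref{thm:main} gives $-H_M=48H_{M-3}$, which is \eqref{eq:example}.
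\end{example}

\end{document}
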